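\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}
\title{\large Faber--Krahn inequality and sharp stability\\ for Robin problems with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the principal eigenvalue of the $p$-Laplacian with an arbitrary bounded drift under a Robin boundary condition. For every positive Robin parameter, the ball with the outward radial drift is the unique minimizer among all domains of given volume and all drifts with a given bound. For $p=2$ this solves an open problem of Hamel and Russ. The relative eigenvalue deficit controls the square of the Fraenkel asymmetry, uniformly in the Robin parameter. In the Dirichlet case this gives the sharp quantitative form of the inequality of Hamel, Nadirashvili and Russ. We also treat general non-symmetric operators and time-dependent drifts.
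\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded connected open set with Lipschitz boundary and outer unit normal $\nu$. Given $1<p<\infty$, $0<\beta\le\infty$ and $V\in L^\infty(\Omega;\R^N)$, we consider the problem
\begin{equation}\label{main}
\begin{cases}
-\dv(|\nabla u|^{p-2}\nabla u)+|\nabla u|^{p-2}V\cdot\nabla u=\lambda u^{p-1}&\text{in }\Omega,\\
|\nabla u|^{p-2}\partial_\nu u+\beta u^{p-1}=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The value $\beta=\infty$ stands for the Dirichlet condition. We call $\lambda\in\R$ a \emph{principal eigenvalue} if there is a weak solution $u\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ which is positive in $\Omega$. For $p=2$ and $\Omega$ of class $C^2$, it exists and is unique by the Krein--Rutman theorem. If $V$ is a gradient, it is obtained by minimizing a weighted Rayleigh quotient. Our results apply to any principal eigenvalue, and we do not discuss existence in the remaining cases.

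Throughout, $B=B_R$ is the ball centered at $0$ with $|B|=|\Omega|$, $e_r=x/|x|$, $p'=p/(p-1)$, and $\sigma$ is the surface measure. For $\tau\ge0$, the first eigenvalue of \eqref{main} with $\Omega=B$ and $V=\tau e_r$ is
\begin{equation}\label{star}
\lambda_*=\min_{\phi\ne0}
\frac{\int_B|\nabla\phi|^pe^{-\tau|x|}\,dx+\beta\int_{\partial B}|\phi|^pe^{-\tau|x|}\,d\sigma}{\int_B|\phi|^pe^{-\tau|x|}\,dx}.
\end{equation}
Here $\phi\in W^{1,p}(B)$; if $\beta=\infty$, then $\phi\in W_0^{1,p}(B)$ and the boundary term is omitted. Our purpose is to prove that $\lambda\ge\lambda_*$ whenever $|V|\le\tau$, and to estimate the difference.

Without drift this is the Faber--Krahn inequality. For the Robin Laplacian it is due to Bossel \cite{Bo} in the plane and to Daners \cite{Da} in all dimensions, and the equality case was settled in \cite{DK}. Dai and Fu \cite{DF} and Bucur and Daners \cite{BD} proved it for the $p$-Laplacian. Other approaches are given in \cite{BG,ANT}. The weighted versions in \cite{CWZ,SWZ} concern a fixed gradient drift and a constraint on the weighted volume.

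For an arbitrary drift, $p=2$ and $\beta=\infty$, the inequality is a theorem of Hamel, Nadirashvili and Russ \cite{HNR}. It is part of their rearrangement theory for non-symmetric operators with Dirichlet condition. Hamel and Russ \cite{HR} deduced by compactness that it persists for $\beta\ge\beta_0(\Omega,\tau)$. They asked whether it holds for all $\beta>0$ \cite[Open problem 1]{HR}.

Two difficulties meet in this question. The known Robin arguments rely on the variational structure, which a general drift destroys. The rearrangement of \cite{HNR} uses that the level surfaces of $u$ stay away from $\partial\Omega$, which fails for finite $\beta$. We work with the total flux of the field $-u^{1-p}|\nabla u|^{p-2}\nabla u$ out of a superlevel set of $u$, divided by the perimeter of the ball of equal volume. As long as this quotient is below $\beta$, contact with $\partial\Omega$ has a favorable sign, and the quotient obeys a Riccati inequality. Moreover, the quotient must reach $\beta$, and what happens afterwards is irrelevant. This leads to the following results.

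\begin{theorem}\label{T1}
Let $1<p<\infty$, $0<\beta\le\infty$ and $\|V\|_\infty\le\tau$. Every principal eigenvalue $\lambda$ of \eqref{main} satisfies $\lambda\ge\lambda_*$.
\end{theorem}

\begin{theorem}\label{T2}
If $\lambda=\lambda_*$ in Theorem \ref{T1}, then, after a translation, $\Omega=B$, $V=\tau e_r$ almost everywhere, and $u$ is radial.
\end{theorem}

Let $\mathcal A(\Omega)=\min_x|\Omega\triangle(x+B)|/|\Omega|$ be the Fraenkel asymmetry.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T1}, let $\tau>0$. There is $\kappa>0$, depending only on $N$, $p$ and $\tau R$, such that for all $\beta\in(0,\infty]$
\[
\lambda\ge\lambda_*\bigl(1+\kappa\,\mathcal A(\Omega)^2\bigr).
\]
The exponent $2$ cannot be lowered.
\end{theorem}

Without drift, quadratic stability was proved for the Dirichlet problem by Brasco, De Philippis and Velichkov \cite{BDV} ($p=2$) and by Fusco and Zhang \cite{FZ}, and for the Robin Laplacian by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT}. These proofs use minimizers of auxiliary free boundary or free discontinuity problems. To our knowledge, Theorem \ref{T3} is new even for $p=2$ and $\beta=\infty$. Its proof is a direct reduction to the quantitative isoperimetric inequality.

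The method also applies to the general problem
\begin{equation}\label{gen}
\begin{cases}
-\dv\mathbf a(x,\nabla u)+|\nabla u|^{p-2}V\cdot\nabla u+c\,u^{p-1}=\lambda u^{p-1}&\text{in }\Omega,\\
\mathbf a(x,\nabla u)\cdot\nu+\beta u^{p-1}=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $c\in L^\infty(\Omega)$ and $\mathbf a$ is a Carath\'eodory field with
\begin{equation}\label{ell}
\mathbf a(x,y)\cdot y\ge\Lambda(x)|y|^p,\qquad|\mathbf a(x,y)|\le C|y|^{p-1},\qquad\operatorname{ess\,inf}\Lambda>0.
\end{equation}
Let $\hat\Lambda,\hat V,\hat c$ be bounded radial functions with $\operatorname{ess\,inf}\hat\Lambda>0$. The problem on $B_\rho$ with field $\hat\Lambda|y|^{p-2}y$, drift $\hat Ve_r$ and potential $\hat c$ is variational. With $\omega(r)=\exp(-\int_0^r\hat V/\hat\Lambda)$, its first eigenvalue is
\[
\lambda_1(B_\rho;\hat\Lambda,\hat V,\hat c)=\min_{\phi\ne0}
\frac{\int_{B_\rho}(\hat\Lambda|\nabla\phi|^p+\hat c|\phi|^p)\omega\,dx+\beta\int_{\partial B_\rho}|\phi|^p\omega\,d\sigma}{\int_{B_\rho}|\phi|^p\omega\,dx}.
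\]
The next result is a Robin counterpart of the rearrangement theorem of \cite{HNR}.

\begin{theorem}\label{T4}
Let $\beta<\infty$ and let $\lambda$ be a principal eigenvalue of \eqref{gen}.

{\rm(i)} There are $\rho\in(0,R]$ and bounded radial functions $\hat\Lambda\ge\operatorname{ess\,inf}\Lambda$, $\hat V\ge0$ and $\hat c$ on $B$ such that $\lambda\ge\lambda_1(B_\rho;\hat\Lambda,\hat V,\hat c)$ and, for every convex $\Psi:\R^3\to\R$,
\[
\int_B\Psi(\hat\Lambda^{1-p'},\hat V^p\hat\Lambda^{1-p},\hat c)\,dx\le\int_\Omega\Psi(\Lambda^{1-p'},|V|^p\Lambda^{1-p},c)\,dx.
\]

{\rm(ii)} If $\Lambda=1$ and $c=0$, there is a radial $V^*\ge0$ such that $\lambda\ge\lambda_1(B;1,V^*,0)$ and $\|V^*\|_{L^q(B)}\le\|V\|_{L^q(\Omega)}$ for all $q\in[\max\{N,p\},\infty]$.
\end{theorem}

\begin{remark}
Robin eigenvalues are not monotone under inclusion, and one cannot always take $\rho=R$ in (i). An example is given in Section 7.
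\end{remark}

Finally, letting the drift depend on time does not produce a slower decay.

\begin{theorem}\label{T5}
Let $p=2$, $\beta<\infty$, $q=2+\tau/\beta$, and let $V(x,t)$ be measurable with $|V|\le\tau$. The weak solution of
\[
u_t-\Delta u+V\cdot\nabla u=0\ \text{ in }\Omega,\qquad\partial_\nu u+\beta u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0\in L^\infty(\Omega),
\]
satisfies $\|u(t)\|_{L^q}\le e^{\tau R/q}e^{-\lambda_*t}\|u_0\|_{L^q}$ for all $t\ge0$.
\end{theorem}

In particular, $\lambda_*$ is also the least possible principal eigenvalue for time-periodic drifts.

Section 2 treats the ball. Section 3 gives the level sets formula, and Section 4 the resulting bound for the flux. The theorems are proved in Sections 5--8.

\section{The First Eigenvalue and Eigenfunction of the Ball}

We identify radial functions with their profiles and put
\[
h(y)=\tau y+(p-1)y^{p'},\qquad y\ge0.
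\]

\begin{proposition}\label{P21}
We have $\lambda_*>0$, and \eqref{star} has a radial minimizer $v\in C^1[0,R]$ with $v>0$ on $[0,R)$ and $v'<0$ on $(0,R]$. The function $G=(-v'/v)^{p-1}$ belongs to $C^1[0,R)$ and satisfies
\begin{equation}\label{ric}
G'+\frac{N-1}rG=\lambda_*+h(G),\qquad G(0)=0,\quad G'(0)=\frac{\lambda_*}N,\quad G(R^-)=\beta.
\end{equation}
\end{proposition}

\begin{proof}
A minimizer exists by the direct method, so $\lambda_*>0$. Replacing $\phi$ by its $L^p$ mean over spheres does not increase the quotient. Hence there is a radial minimizer $v\ge0$, which is bounded by Moser iteration. The Euler--Lagrange equation gives
\[
-e^{-\tau r}r^{N-1}|v'|^{p-2}v'=\lambda_*\int_0^re^{-\tau t}t^{N-1}v^{p-1}\,dt.
\]
Thus $v$ is nonincreasing and $v(0)>0$. The same formula then yields the stated properties of $v$, the limit $G(r)/r\to\lambda_*/N$ as $r\to0$, and the differential equation. The value $G(R^-)$ follows from the boundary condition and $v'(R)<0$.
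\end{proof}

The next statement strengthens the monotonicity proved for $\tau=0$ in \cite[Proposition 2.8]{DF}.

\begin{proposition}\label{P22}
The function $G(r)/r$ is nondecreasing, and
\begin{equation}\label{Gb}
\frac{\lambda_*}N\le\frac{G(r)}r\le G'(r)\le\lambda_*+h(G(r)),\qquad0<r<R.
\end{equation}
In particular, $G^{-1}:[0,\beta)\to[0,R)$ exists and is Lipschitz.
\end{proposition}

\begin{proof}
By \eqref{ric}, $\bigl(r^{N-1}(rG'-G)\bigr)'=r^Nh'(G)G'$. If $G'>0$ on $(0,r)$, it follows that $G'(r)\ge G(r)/r>0$. Since $G'(0)>0$, the derivative $G'$ has no first zero. Hence $G'\ge G/r$ everywhere. The remaining assertions follow from this and \eqref{ric}.
\end{proof}

\section{Level Sets Formula for the Flux}

In this section $\mathbf a$ satisfies \eqref{ell}, $F\in L^1(\Omega)$, and $u\in W^{1,p}(\Omega)\cap L^\infty(\Omega)$ is a positive function such that
\begin{equation}\label{weak}
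\int_\Omega\mathbf a(x,\nabla u)\cdot\nabla\phi\,dx+\beta\int_{\partial\Omega}u^{p-1}\phi\,d\sigma=\int_\Omega F\phi\,dx
\end{equation}
for all bounded $\phi\in W^{1,p}(\Omega)$. If $\beta=\infty$, then $u$ and $\phi$ have zero trace and there is no boundary term. In that case the quantities $E$ and $b$ below vanish, and all terms containing them are read as zero.

Put $P(r)=\sigma(\partial B_r)$, and for $t>0$ let
\[
\Omega_t=\{u>t\},\qquad I(t)=\Per(\Omega_t;\Omega),\qquad E(t)=\sigma(\{x\in\partial\Omega:u(x)>t\}).
\]
For almost every $t$, the perimeter of $\Omega_t$ in $\R^N$ is $I(t)+E(t)$. Let $\varrho(t)$ be the radius of a ball of measure $|\Omega_t|$. Let $U(r)$ be the profile of the Schwarz symmetrization $u^\#$, extended to $[0,R]$ by its limits. It is positive on $[0,R)$.

\begin{lemma}
The function $U$ is absolutely continuous on $[0,R]$.
\end{lemma}

\begin{proof}
Let $r<r'$ vary in a compact subinterval of $(0,R)$. The relative isoperimetric inequality in $\Omega$ gives $I(t)\ge1/C$ for $U(r')<t<U(r)$. By the coarea formula,
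\[
U(r)-U(r')\le C\int_{\{U(r')<u<U(r)\}}|\nabla u|\,dx.
\]
The set of integration has measure at most $|B_{r'}\setminus B_r|$, and disjoint intervals give disjoint sets. So $U$ is locally absolutely continuous. It is also monotone and bounded, which completes the proof.
\end{proof}

We may therefore substitute $t=U(r)$ in integrals. A property valid for almost every $t$ holds at $t=U(r)$ for almost every $r$ with $U'(r)<0$, and at such points $\varrho(U(r))=r$. We define
\[
\xi=-\frac{U'}U,\qquad b=\frac{E(U)}P\,\xi,\qquad\delta=\frac{I(U)+E(U)}P-1,
\]
with $\delta=0$ where $\xi=0$. The isoperimetric inequality gives $\delta\ge0$ almost everywhere.

We also need averages over level surfaces, in the spirit of \cite{AT,MT,HNR}. Suppose that $f$ is integrable on every $\Omega_t$, $t>0$. Let $\av f$ be the conditional expectation of $f$ given $u$, evaluated at $U(r)$. Thus $\av f$ is the function of $U$ determined almost everywhere by
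\[
\int_\Omega f\,\chi(u)\,dx=\int_0^R\av f\,\chi(U)\,P\,dr
\]
for all bounded Borel $\chi$ vanishing near $0$. The definition extends to all measurable $f\ge0$ by monotone convergence. The inequalities of H\"older and Jensen hold for $\av\cdot$, and $\av{\chi(u)f}=\chi(U)\av f$. A function of $r$ is a function of $U$ exactly when it is constant on each \emph{flat interval}, that is, each maximal nontrivial interval on which $U$ is constant.

Finally, set
\[
g=\frac{|\nabla u|}u,\qquad Q=\frac{\mathbf a(x,\nabla u)\cdot\nabla u}{u^p}\ge\Lambda g^p,\qquad H=\frac F{u^{p-1}}+(p-1)Q.
\]
Formally, $H$ is the divergence of $-u^{1-p}\mathbf a(x,\nabla u)$. The normalized flux is
\[
\Gamma(r)=\frac1{P(r)}\int_0^r\av H(t)\,P(t)\,dt,\qquad0<r<R.
\]
It is locally absolutely continuous, and
\begin{equation}\label{ode}
\Gamma'+\frac{N-1}r\Gamma=\av H.
\end{equation}

The second identity below is a weak form of the level sets formula of \cite{Bo,Da} and \cite[Proposition 3.1]{DF}. We derive it by testing with functions of $u$, as in \cite{Ta}.

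\begin{proposition}\label{P32}
We have $\Gamma\ge0$ and, almost everywhere in $(0,R)$,
\begin{equation}\label{two}
\av g+b=(1+\delta)\xi,\qquad\av Q+\beta b=\Gamma\xi.
\end{equation}
If $U(R)>0$, then $\beta<\infty$ and $\Gamma(R^-)\ge\beta$.
\end{proposition}

\begin{proof}
By the coarea formula,
\[
\int_\Omega g\chi(u)\,dx=\int_0^\infty\chi(t)I(t)\,\frac{dt}t=\int_0^R\chi(U)I(U)\xi\,dr.
\]
Since $\xi$ vanishes inside flat intervals, $\av g=I(U)\xi/P$. This is the first identity.

Let $\chi\in C_c(0,\infty)$ and take $\phi=u^{1-p}\int_0^u\chi$ in \eqref{weak}. Fubini's theorem gives
\begin{equation}\label{push}
\int_\Omega uQ\,\chi(u)\,dx=\int_0^\infty\chi(t)\Bigl(\int_{\Omega_t}H\,dx-\beta E(t)\Bigr)dt.
\end{equation}
This is an equality of measures on $(0,\infty)$. The measure on the left is nonnegative and carried by $[U(R),U(0)]$. Where $\xi(r)>0$, we have $\int_{\Omega_{U(r)}}H=P(r)\Gamma(r)$. The substitution $t=U(r)$ therefore yields the second identity.

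By \eqref{push}, $\int_{\Omega_t}H\ge0$ for almost every $t>0$. Taking one-sided limits, we see that $\int_{\{u>t\}}H$ and $\int_{\{u\ge t\}}H$ are nonnegative for every $t>0$. Hence $\Gamma\ge0$ outside the interiors of the flat intervals. On a flat interval $P\Gamma$ is an affine function of $|B_r|$, so $\Gamma\ge0$ there too.

If $U(R)>0$, then $u$ is bounded away from zero, and so $\beta<\infty$. Taking $\phi=u^{1-p}$ gives $P(R)\Gamma(R^-)=\int_\Omega H=\beta\sigma(\partial\Omega)\ge\beta P(R)$.
\end{proof}

\begin{corollary}\label{C33}
Almost everywhere in $(0,R)$,
\begin{equation}\label{key}
\av Q+(\beta-\Gamma)b+\Gamma\xi\delta=\Gamma\av g.
\end{equation}
Consequently, almost everywhere on $\{\Gamma\le\beta\}$,
\begin{equation}\label{Qb}
\av Q\le\av{\Lambda^{1-p'}}\,\Gamma^{p'}.
\end{equation}
\end{corollary}

\begin{proof}
Multiply the first identity in \eqref{two} by $\Gamma$ and use the second to obtain \eqref{key}. Where $\Gamma\le\beta$, H\"older's inequality then gives
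\[
\av Q\le\Gamma\av g\le\Gamma\av Q^{1/p}\av{\Lambda^{1-p'}}^{1/p'}.\qedhere
\]
\end{proof}

\section{The Upper Bound for the Flux}

Now let $u$ be a bounded positive solution of \eqref{gen}. Put $n=-\nabla u/|\nabla u|$, with $n=0$ where $\nabla u=0$. Then
\[
H=\lambda-c+g^{p-1}V\cdot n+(p-1)Q.
\]
Define radial coefficients, with $\hat V\ge0$, by
\begin{equation}\label{hat}
\hat\Lambda^{1-p'}=\av{\Lambda^{1-p'}},\qquad\hat V^p\hat\Lambda^{1-p}=\av{|V|^p\Lambda^{1-p}},\qquad\hat c=\av c.
\end{equation}
For $p=2$, the quantities $\Lambda^{-1}$ and $|V|^2\Lambda^{-1}$ are those averaged in \cite{HNR}.

\begin{proposition}\label{P41}
We have $\Gamma(r)=O(r)$ as $r\to0$. There is $\rho\in(0,R]$ such that $\Gamma<\beta$ on $(0,\rho)$ and $\limsup_{r\uparrow\rho}\Gamma(r)=\beta$. Almost everywhere in $(0,\rho)$,
\begin{equation}\label{ricineq}
\Gamma'+\frac{N-1}r\Gamma\le\lambda-\hat c+\frac{\hat V}{\hat\Lambda}\Gamma+(p-1)\hat\Lambda^{1-p'}\Gamma^{p'}.
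\end{equation}
\end{proposition}

\begin{proof}
We have $H\le C(1+Q)$, and $\av Q\le\Gamma\xi$ by \eqref{two}. So $y=P\Gamma$ satisfies $y(0)=0$ and $y'\le CP+C\xi y$. Since $\xi$ is integrable near $0$, Gronwall's lemma gives $y=O(r^N)$.

Let $(0,\rho)$ be the maximal initial subinterval of $(0,R)$ on which $\Gamma<\beta$. If $\rho<R$, then $\Gamma(\rho)=\beta$ by continuity. Suppose that $\rho=R$ and $\limsup_{r\uparrow R}\Gamma<\beta$. Then $\sup\Gamma<\beta$. By \eqref{Qb}, $\av Q$ and $\av g$ are bounded. By \eqref{key}, $b$ is bounded, and by \eqref{two}, so is $\xi$. Hence $U(R)>0$, and Proposition \ref{P32} gives the contradiction $\Gamma(R^-)\ge\beta$.

Finally, on $(0,\rho)$, H\"older's inequality and \eqref{Qb} give
\[
\av{|V|g^{p-1}}\le\av{|V|^p\Lambda^{1-p}}^{1/p}\av Q^{1/p'}\le\hat V\Gamma/\hat\Lambda.
\]
Inserting this and \eqref{Qb} in \eqref{ode} proves \eqref{ricineq}.
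\end{proof}

In the rest of this section, and in Sections 5 and 6, $u$ solves \eqref{main} with $|V|\le\tau$. Thus $\Lambda=1$, $c=0$ and $Q=g^p$. On $(0,\rho)$ we write \eqref{ode} as
\begin{equation}\label{defect}
\Gamma'+\frac{N-1}r\Gamma=\lambda+h(\Gamma)-\Theta,
\end{equation}
where
\[
\Theta=\bigl(\tau\Gamma-\av{g^{p-1}V\cdot n}\bigr)+(p-1)\bigl(\Gamma^{p'}-\av{g^p}\bigr).
\]
Both terms of $\Theta$ are nonnegative by \eqref{Qb} and H\"older's inequality. We compare $\Gamma$ with $G$ through
\[
s(r)=G^{-1}(\Gamma(r)),\qquad0<r<\rho.
\]
This function is locally absolutely continuous, $s(0^+)=0$, and $\limsup_{r\uparrow\rho}s=R$.

\begin{lemma}\label{L42}
Let $k=\max\{1,\lambda/\lambda_*\}$. Then $k\rho\ge R$, and for $0<r<\rho$ we have $s(r)\le kr$ and
\begin{equation}\label{master}
r^{N-1}\bigl(kr-s(r)\bigr)+\int_r^\rho\frac{\Theta(t)+\lambda_*-\lambda}{G'(s(t))}\,t^{N-1}dt\le(k-1)R^N.
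\end{equation}
\end{lemma}

\begin{proof}
Subtract \eqref{ric}, evaluated at $s(r)$, from \eqref{defect}. We obtain
\begin{equation}\label{seq}
G'(s)(s'-1)=\lambda-\lambda_*-\Theta+(N-1)\frac{G(s)}s\,\frac{r-s}r,
\end{equation}
where $G(s)/s$ means $\lambda_*/N$ if $s=0$. Where $s>kr$, the right side is at most
\[
(k-1)\Bigl(\lambda_*-(N-1)\frac{G(s)}s\Bigr)\le(k-1)\frac{G(s)}s\le(k-1)G'(s),
\]
by \eqref{Gb}. So $s'\le k$ almost everywhere on $\{s>kr\}$. As $s(0^+)=0$, this set is empty. Letting $r\uparrow\rho$ gives $R\le k\rho$.

Put $z=kr-s\ge0$. Since $r-s\le z$ and $G(s)/s\le G'(s)$, equation \eqref{seq} implies
\[
(r^{N-1}z)'\ge r^{N-1}\,\frac{\Theta+\lambda_*-\lambda}{G'(s)}.
\]
The right side is bounded below, and $\liminf_{r\uparrow\rho}z=k\rho-R\le(k-1)R$. Integration gives \eqref{master}.
\end{proof}

We next describe what $\Theta$ controls. At points of $(0,\rho)$ where $\Gamma>0$, put
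\[
\alpha=\Gamma^{1/(p-1)},\qquad\eta=1-\av{g^p}/\alpha^p\in[0,1].
\]
On $\Omega$, let $\gamma=g/\alpha(\varrho(u))$ where the denominator is defined, and $\gamma=0$ elsewhere.

\begin{lemma}\label{L43}
Almost everywhere in $(0,\rho)\cap\{\Gamma>0\}$,
\begin{gather}
\Theta\ge\frac{h(\Gamma)}{p'}\,\eta,\label{e1}\\
\frac\xi\alpha\ge1-\eta,\qquad\frac{\beta-\Gamma}\Gamma\,\frac b\alpha+\frac\xi\alpha\,\delta\le\eta,\label{e2}\\
\av{(\gamma-1)_+}\le C_p\sqrt\eta.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
We have $\av{g^{p-1}}\le\Gamma(1-\eta)^{1/p'}\le\Gamma(1-\eta/p')$, which gives \eqref{e1}. The first part of \eqref{e2} follows from $\Gamma\xi\ge\av{g^p}$. Dividing \eqref{key} by $\alpha^p$ gives
\[
1-\eta+\frac{\beta-\Gamma}\Gamma\,\frac b\alpha+\frac\xi\alpha\,\delta=\frac{\av g}\alpha\le1.
\]
This proves the second part, and also shows that $\av g/\alpha\ge1-\eta$.

On a flat interval the left side of \eqref{e3} is zero, because $\nabla u=0$ almost everywhere on a level set. Elsewhere $\varrho(U(r))=r$, so $\av{\gamma^p}=1-\eta\le\av\gamma$. The nonnegative function $f=\gamma^p-p\gamma+p-1$ therefore satisfies $\av f\le(p-1)\eta$. Now \eqref{e3} follows from the elementary bound $(\gamma-1)_+\le C_p(\sqrt f+f)$ and Jensen's inequality.
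\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $\lambda\le\lambda_*$. Then $k=1$ and $\rho=R$ in Lemma \ref{L42}. The right side of \eqref{master} is zero, while $r-s$, $\Theta$ and $\lambda_*-\lambda$ are nonnegative. Hence
\begin{equation}\label{eqcase}
\lambda=\lambda_*,\qquad\Gamma=G,\qquad\Theta=0\quad\text{a.e. in }(0,R).
\end{equation}
In particular, $\lambda<\lambda_*$ is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{eqcase} and Lemma \ref{L43}, $\eta=0$ and $b=0$ almost everywhere. Then \eqref{two} gives $\xi=\alpha=-v'/v$, so $U$ is a multiple of $v$. In particular $U$ is strictly decreasing, and \eqref{e3} gives $\gamma\le1$ almost everywhere in $\Omega$.

Let $f=U^{-1}(u)$. For each $a>0$, the function $\max\{f,a\}$ is a Lipschitz function of $u$, and its gradient has modulus at most $\gamma\le1$. Thus $f\in W^{1,\infty}(\Omega)\subset C(\overline\Omega)$ and $|\nabla f|\le1$. Since $b=0$ and $\xi>0$, we have $E(t)=0$ for $t>U(R)$. This means that $f=R$ on $\partial\Omega$.

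The minimum of $f$ is $0$, and after a translation it is attained at $0\in\Omega$. Following a segment to a nearest boundary point, we find $\operatorname{dist}(0,\partial\Omega)\ge R$. Since $|\Omega|=|B|$, it follows that $\Omega=B$. Now $f(x)\le|x|$, and these two functions are equimeasurable, so $f(x)=|x|$. Hence $u$ is a multiple of $v$, $n=e_r$ and $g^{p-1}=G$. Finally, $\Theta=0$ gives $\av{V\cdot e_r}=\tau$. As $|V|\le\tau$, we conclude that $V=\tau e_r$ almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We use the quantitative isoperimetric inequality of Fusco, Maggi and Pratelli \cite{FMP}: if $K$ has finite perimeter and $|K|=|B_r|$, then
\begin{equation}\label{fmp}
\min_x|K\triangle(x+B_r)|\le C_N|K|\Bigl(\frac{\Per(K)}{P(r)}-1\Bigr)^{1/2}.
\end{equation}
Relating the asymmetry of $\Omega$ to that of the level sets is an idea of Hansen and Nadirashvili \cite{HN}. Using only levels close to $\partial\Omega$ loses the sharp exponent. We apply \eqref{fmp} to one level set well inside $\Omega$, and carry the information outwards along rays by the following lemma.

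\begin{lemma}\label{ray}
Let $\frac14\le r_0\le\frac12$, $L>0$, and let $\phi\in BV(\R^N)$ satisfy $0\le\phi\le L$. Suppose that $|D\phi|\le\mathbf 1_{\{0<\phi<L\}}\,dx+\mu$ for a nonnegative measure $\mu$. Then
\[
|B_1\cap\{\phi=0\}|\le C_N\Bigl(|B_{r_0}\cap\{\phi<L\}|+\mu(\R^N)+(1-r_0-L)_+\Bigr).
\]
\end{lemma}

\begin{proof}
For $\theta\in S^{N-1}$ let $\phi_\theta(t)=\phi(t\theta)$, $\frac18<t<1$. With $\operatorname{Var}$ denoting essential variation, put
\begin{gather*}
\ell(\theta)=|\{\phi_\theta=0\}|,\qquad j(\theta)=|\{\phi_\theta<L\}\cap(\tfrac18,r_0)|,\\
m(\theta)=\bigl(\operatorname{Var}\phi_\theta-|\{0<\phi_\theta<L\}|\bigr)_+.
\end{gather*}
We apply one-dimensional slicing of $BV$ functions \cite[Section 3.11]{AFP} in polar coordinates. For every Borel set $\Sigma\subset S^{N-1}$ it gives
\[
\int_\Sigma\operatorname{Var}\phi_\theta\,d\theta\le\int_{\{t\theta:\ 1/8<t<1,\ \theta\in\Sigma\}}|x|^{1-N}\,d|D\phi|.
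\]
Taking $\Sigma=\{m>0\}$, we get $\int m\,d\theta\le8^{N-1}\mu(\R^N)$.

If $j\ge\frac18$, then $\ell\le8j$. If $j<\frac18$, then $\phi_\theta=L$ on a set of measure at least $r_0-\frac18-j>0$. If moreover $\ell>0$, it follows that
\[
L\le\operatorname{Var}\phi_\theta\le\tfrac78-\ell-\bigl(r_0-\tfrac18-j\bigr)+m.
\]
In all cases $\ell\le8j+m+(1-r_0-L)_+$. Integration in $\theta$ bounds the measure of $\{\phi=0\}$ in $B_1\setminus B_{1/8}$. The part in $B_{1/8}$ is contained in $B_{r_0}\cap\{\phi<L\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Rescaling replaces $(\lambda,\tau,\beta)$ by $(R^p\lambda,R\tau,R^{p-1}\beta)$, so we may assume $R=1$. Below, $C$ depends only on $N,p,\tau$. Write $k=\lambda/\lambda_*=1+\varepsilon$. By Theorems \ref{T1} and \ref{T2}, and because $\mathcal A\le2$, we may assume $0<\varepsilon\le\varepsilon_0(N,p,\tau)$ with $\varepsilon_0$ small. Put
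\[
r_1=(1-\sqrt\varepsilon)/k,
\]
so that $\frac12<r_1<\rho$ by Lemma \ref{L42}.

\smallskip
\emph{Step 1: the defect is small.} Since $G'\ge\lambda_*/N$, inequality \eqref{master} gives
\[
r^{N-1}(kr-s(r))+\int_r^\rho\frac{\Theta}{G'(s)}\,t^{N-1}dt\le2\varepsilon.
\]
In particular $s\ge\frac18$ on $[\frac14,\rho)$. On this interval, \eqref{Gb} gives $h(\Gamma)\ge\tau\lambda_*/(8N)$, and hence
\[
\frac{h(\Gamma)}{G'(s)}\ge\frac{h(\Gamma)}{\lambda_*+h(\Gamma)}\ge\frac\tau{8N+\tau}.
\]
By \eqref{e1} we conclude that
\begin{equation}\label{eta}
\int_{1/4}^\rho\eta\,dr\le C\varepsilon.
\end{equation}

\emph{Step 2: one level set is almost a ball.} By \eqref{eta}, there is $r_0\in[\frac14,\frac12]$ at which the relations of Sections 3 and 4 hold and $\eta(r_0)\le C\varepsilon\le\frac12$. By \eqref{e2}, $\xi(r_0)>0$ and $\delta(r_0)\le C\varepsilon$. The set $K=\Omega_{U(r_0)}$ has measure $|B_{r_0}|$. After a translation, \eqref{fmp} gives
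\begin{equation}\label{core}
|B_{r_0}\setminus K|\le C\sqrt\varepsilon.
\end{equation}

\emph{Step 3: passage to $\Omega$.} Define a Lipschitz function $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'(t)=\frac1{t\,\alpha(\varrho(t))}\quad\text{for }U(r_1)<t<U(r_0),\qquad\Phi'(t)=0\quad\text{otherwise}.
\]
Let $\phi=\Phi(u)$ in $\Omega$ and $\phi=0$ outside $\Omega$. Then $\phi\in BV(\R^N)$. On $K$ it takes its maximal value $L$. By \eqref{e2} and \eqref{eta},
\[
L=\int_{r_0}^{r_1}\frac\xi\alpha\,dr\ge r_1-r_0-C\varepsilon\ge1-r_0-C\sqrt\varepsilon.
\]
In $\Omega$ we have $|\nabla\phi|=\gamma\mathbf 1_M$, where $M=\{U(r_1)<u<U(r_0)\}=\{0<\phi<L\}$. Thus Lemma \ref{ray} applies with
\[
\mu=(\gamma-1)_+\mathbf 1_M\,dx+\Phi(u)\,\sigma|_{\partial\Omega}.
\]
By \eqref{e3} and \eqref{eta}, the first part of $\mu$ has mass at most $C\int_{r_0}^{r_1}\sqrt\eta\,dr\le C\sqrt\varepsilon$.

The second part vanishes if $\beta=\infty$. If $\beta<\infty$, Proposition \ref{P22} and Lemma \ref{L42} give $\Gamma=G(s)\le\beta s\le(1-\sqrt\varepsilon)\beta$ on $(0,r_1]$. Hence $\beta-\Gamma\ge\sqrt\varepsilon\,\Gamma$ there, and \eqref{e2} yields
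\[
\int_{\partial\Omega}\Phi(u)\,d\sigma=\int_0^\infty\Phi'E\,dt=\int_{r_0}^{r_1}\frac b\alpha P\,dr\le\frac C{\sqrt\varepsilon}\int_{r_0}^{r_1}\eta\,dr\le C\sqrt\varepsilon.
\]
Lemma \ref{ray} and \eqref{core} now give $|B_1\setminus\Omega|\le C\sqrt\varepsilon$. Since $|\Omega|=|B_1|$, we obtain $\mathcal A(\Omega)^2\le C\varepsilon$.

\smallskip
\emph{Step 4: the exponent is optimal.} Let $T_a=\operatorname{diag}(e^a,e^{-a},1,\dots,1)$, $\Omega=T_aB$ and $V=\tau e_r$. The minimum of the quotient in \eqref{star}, taken on $T_aB$, is a principal eigenvalue $\lambda$. Evaluate this quotient at $v\circ T_a^{-1}$ and change variables to $B$. The result is a smooth function of $a$, equal to $\lambda_*$ at $a=0$. Exchanging the first two coordinates shows that it is even. Therefore $\lambda\le\lambda_*+O(a^2)$, whereas $\mathcal A(T_aB)$ is comparable to $|a|$ as $a\to0$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

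(i) Take the coefficients \eqref{hat} and the radius $\rho$ of Proposition \ref{P41}. The inequality for $\Psi$ is Jensen's inequality for $\av\cdot$. On $B_\rho$ consider the Lipschitz function
\[
\phi(r)=\exp\Bigl(-\int_0^r(\Gamma/\hat\Lambda)^{1/(p-1)}\,dt\Bigr).
\]
It satisfies $\hat\Lambda|\phi'|^p=\hat\Lambda^{1-p'}\Gamma^{p'}\phi^p$. Hence \eqref{ricineq} gives
\[
(P\,\Gamma\,\omega\,\phi^p)'\le P\,\omega\bigl((\lambda-\hat c)\phi^p-\hat\Lambda|\phi'|^p\bigr).
\]
Integrate over $(0,r)$, and let $r\uparrow\rho$ along a sequence on which $\Gamma\to\beta$. The result says that the Rayleigh quotient of $\phi$ is at most $\lambda$.

\smallskip
(ii) Here $\hat\Lambda=1$, $\hat c=0$ and $\hat V=\av{|V|^p}^{1/p}$, and $\lambda\ge0$ by (i). Put $a=\rho/R\le1$, $\Gamma^*(r)=\Gamma(ar)$ and $V^*(r)=a\hat V(ar)$. By \eqref{ricineq},
\[
(\Gamma^*)'+\frac{N-1}r\Gamma^*\le\lambda+V^*\Gamma^*+(p-1)(\Gamma^*)^{p'}\quad\text{in }(0,R),
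\]
and $\limsup_{r\uparrow R}\Gamma^*=\beta$. The argument of (i) gives $\lambda\ge\lambda_1(B;1,V^*,0)$. For $q\ge\max\{N,p\}$, Jensen's inequality yields
\[
\|V^*\|_{L^q(B)}=a^{1-N/q}\|\hat V\|_{L^q(B_\rho)}\le\|V\|_{L^q(\Omega)}.
\]
This proves the theorem.\qed

\begin{remark}
To see that $\rho<R$ may be necessary in (i), take the Laplacian with $V=0$. Let $\Omega$, of fixed volume, consist of a ball of radius $\varepsilon$ joined by a very thin tube to a large ball. Let $c=-\varepsilon^{-3/2}$ on the small ball and $c=0$ elsewhere. A test function equal to $1$ on the small ball and cut off in the tube gives $\lambda\le N\beta/\varepsilon-\varepsilon^{-3/2}+1\to-\infty$.

On the other hand, the inequalities for $\Psi$ force $\hat\Lambda=1$, $\hat V=0$ and $\|\hat c\|_{L^{3N/5}}\le\|c\|_{L^{3N/5}}\to0$. Since $3N/5>N/2$, the Sobolev inequality shows that $\lambda_1(B;1,0,\hat c)$ stays bounded below.
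\end{remark}

\section{Proof of Theorem \ref{T5}}

Here $p=2$, so $G=-v'/v\in[0,\beta]$ and $h(y)=\tau y+y^2$. Introduce the weight
\[
w=e^{-\tau r}v^{-\tau/\beta},\qquad Y=-\frac{w'}w=(q-2)(\beta-G)\in[0,\tau].
\]
It is nonincreasing, and $w(0)\le e^{\tau R}w(R)$.

\begin{lemma}\label{L81}
Let $u$ be as in Section 3, with $\mathbf a(x,y)=y$. Suppose that $F\le f+\tau|\nabla u|$ for some $f\in L^1(\Omega)$. Then $W=U^qw$ satisfies
\[
\int_BW\av{f/u}\,dx\ge\lambda_*\int_BW\,dx.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\av{g^2}^{1/2}$. By \eqref{two}, $\Gamma\xi=\zeta^2+\beta b$ and $\xi\le\zeta+b$. Since $G\le\beta$, it follows that $\xi(\Gamma-G)\ge\zeta(\zeta-G)$. By \eqref{Qb}, $\Gamma\ge\min\{\zeta,\beta\}$. Therefore
\begin{align*}
(q\xi+Y)(\Gamma-G)&\ge(q\zeta+Y)(\zeta-G)-Y(\zeta-\beta)_+\\
&=h(\zeta)-h(G)+(q-1)(\zeta-G)^2-(q-2)(\beta-G)(\zeta-\beta)_+\\
&\ge h(\zeta)-h(G).
\end{align*}
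Moreover $W'=-(q\xi+Y)W$ and $\av H\le\av{f/u}+h(\zeta)$. Together with \eqref{ric} and \eqref{ode}, this gives
\[
\bigl(WP(\Gamma-G)\bigr)'\le WP\bigl(\av{f/u}-\lambda_*\bigr).
\]
The right side is integrable on $(0,R)$, and $WP(\Gamma-G)\to0$ as $r\to0$.

The lower limit of $WP(\Gamma-G)$ at $R$ is nonnegative. Indeed, if $U(R)=0$, then $W\to0$, $\Gamma\ge0$ and $G$ is bounded. If $U(R)>0$, then $\Gamma(R^-)\ge\beta=G(R)$. Integration proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By the comparison principle we may assume $u_0\ge0$ and $u_0\not\equiv0$. The maximum principle and the Harnack inequality give $0<u\le\|u_0\|_\infty$ in $\Omega$ for $t>0$. The Robin Laplacian is self-adjoint and $V\cdot\nabla u\in L^2_{\rm loc}([0,\infty);L^2)$. Hence
\[
u\in C([0,\infty);L^2)\cap H^1_{\rm loc}((0,\infty);L^2).
\]
For almost every $t$, \eqref{weak} holds with $F=-u_t-V\cdot\nabla u$, so Lemma \ref{L81} applies with $f=-u_t$.

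Let $J(t)=\int_B(u(t)^\#)^qw\,dx$. Symmetrization is a contraction in $L^1$. Thus $J$ is continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$.

Fix a time $t$ at which the lemma applies and both $J$ and $u:(0,\infty)\to L^2$ are differentiable. Use the notation of Section 3 for $u(t)$. Let $\bar w(U)$ be the function obtained by replacing $w$ with its volume average on each shell where $U$ is constant. For every $t'>0$,
\[
\int_\Omega u(t')^q\,\bar w(u(t))\,dx\le\int_B(u(t')^\#)^q\,\bar w(U)\,dx\le J(t').
\]
The first step is the Hardy--Littlewood inequality, and the second is Chebyshev's inequality on each such shell. Equality holds at $t'=t$, so the derivatives of the outer terms agree there. By Lemma \ref{L81},
\[
J'(t)=q\int_\Omega u^{q-1}u_t\,\bar w(u)\,dx=q\int_BW\av{u_t/u}\,dx\le-q\lambda_*J(t).
\]
Hence $J(t)\le e^{-q\lambda_*t}J(0)$. The theorem follows from $w(R)\le w\le e^{\tau R}w(R)$.
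\end{proof}

\end{document}
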